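\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\supp}{\mathrm{supp}\,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cwikel estimates for arbitrary convolution operators]{Cwikel estimates for arbitrary convolution operators on stratified and unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
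We prove weak Schatten estimates for products $M_fT$, where $T$ is any operator affiliated with the von Neumann algebra of a unimodular group, under a condition on $T$ which is also necessary. For $0<p\leq2$ we determine all pairs $(f,T)$ with $M_fT\in\Lc_p$. On stratified Lie groups this gives endpoint forms of the estimates of McDonald, Sukochev and Zanin, valid for rough functions of the sub-Laplacian. On Heisenberg groups we find the exact condition on such a function, and it differs from the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of the operator $M_fg(-i\nabla)$ on $L_2(\Rl^d)$ can be estimated without any smoothness of $f$ or $g$. For $p>2$, Cwikel \cite{Cwikel} placed it in the weak Schatten ideal $\Lc_{p,\infty}$ when $f\in L_p$ and $g\in L_{p,\infty}$. For $p<2$ the same holds when $f\in\ell_p(L_2)$ and $g\in\ell_{p,\infty}(L_2)$ \cite{BS,BKS,LeSZ}. These mixed norms are formed from the $L_2$-norms on unit cubes, in space for $f$ and in frequency for $g$.

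On a unimodular group $G$, Fourier multipliers are replaced by operators $T$ affiliated with the group von Neumann algebra $\VN(G)$, which carries the Plancherel trace $\tau$. Cwikel's theorem survives \cite{LeSZ}, \cite[Section 3]{MSZ}:
\begin{equation}\label{cwikel}
\|M_fT\|_{p,\infty}\leq C_p\|f\|_{L_p(G)}\|T\|_{L_{p,\infty}(\tau)},\quad 2<p<\infty.
\end{equation}
For $p\leq2$ much less is known, since there are no cubes in frequency. Let $G$ be stratified, with homogeneous dimension $Q$ and sub-Laplacian $\Delta$. McDonald, Sukochev and Zanin \cite[Theorem 1.1]{MSZ} proved, for $q>2$, that
\begin{equation}\label{msz}
\|M_f(1-\Delta)^{-\frac{Q}{2p}}\|_{p,\infty}\leq C\begin{cases}\|f\|_{\ell_p(L_q)},&p<2,\\ \|f\|_{\ell_{2,\log}(L_q)},&p=2.\end{cases}
\end{equation}
They observed that this falls short of the Euclidean theory, whose proofs rely on the Fourier basis of the torus. Liu, McDonald, Sukochev and Zanin \cite{LMSZ} extended \eqref{msz} to graded groups and replaced $\ell_{2,\log}$ by $\ell_2$. Their estimates still concern Bessel potentials and require $q>2$.

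We treat all $T$, on all unimodular groups. Our substitute for cubes in frequency is an averaging map. Fix a test function $\eta\geq0$ on $G$ with $\int\eta^2=1$, write $\eta_z(x)=\eta(xz)$, and set
\[
\Phi(K)=\int_GM_{\eta_z}KM_{\eta_z}\,dz,\quad K\in\VN(G).
\]
This map acts on $\VN(G)$; it multiplies the convolution kernel of $K$ by a compactly supported positive definite function. For $0<p,q<\infty$ define
\begin{equation}\label{amalgam}
\|T\|_{\ell_p(L_q)}=\big\|\Phi(|T^*|^q)^{\frac1q}\big\|_{L_p(\tau)},\qquad
\|T\|_{\ell_{p,\infty}(L_q)}=\big\|\Phi(|T^*|^q)^{\frac1q}\big\|_{L_{p,\infty}(\tau)}.
\end{equation}
On $\Rl^d$ the map $\Phi$ convolves a symbol with a multiple of $|\widehat\eta|^2$, so for $T=g(-i\nabla)$ these are equivalent to the usual mixed norms of $g$. Here is our main result. The function spaces in it are defined in Section \ref{sec-notation}.

\begin{theorem}\label{main}
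Let $G$ be a second countable unimodular locally compact group. Let $f$ be a measurable function on $G$ and let $T$ be a closed densely defined operator affiliated with $\VN(G)$.
\begin{enumerate}[{\rm (i)}]
\item\label{ma} If $2<p<\infty$, then
$$\|M_fT\|_{p,\infty}\leq C\|f\|_{\ell_2(L_p)}\|T\|_{\ell_{p,\infty}(L_2)}.$$
\item\label{mb} If $0<p<2$, then
$$\|M_fT\|_{p,\infty}\leq C\|f\|_{\ell_p(L_2)}\|T\|_{\ell_{p,\infty}(L_2)}.$$
\item\label{mc} For $p=2$,
$$\|M_fT\|_{2,\infty}\leq C\big(\|f\|_{\ell_2(L_2\log L)}+\|f\|_{\ell_{2,\log}(L_2)}\big)\|T\|_{\ell_{2,\infty}(L_2)}.$$
\item\label{md} For $p=2$ and every $q>2$,
$$\|M_fT\|_{2,\infty}\leq C\|f\|_{\ell_2(L_2\log L)}\|T\|_{\ell_{2,\infty}(L_q)}.$$
\item\label{me} Conversely, let $0<p<\infty$, $f\neq0$ and $T\neq0$. If $M_fT\in\Lc_{p,\infty}$, then $f\in\ell_{p,\infty}(L_2)$ and $T\in\ell_{p,\infty}(L_2)$.
\end{enumerate}
\end{theorem}

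Thus, for each single nonzero $f$ in the class named in \eqref{ma}, \eqref{mb} or \eqref{mc}, we have $M_fT\in\Lc_{p,\infty}$ if and only if $T\in\ell_{p,\infty}(L_2)$. For the Schatten ideals with $p\leq2$ no assumption on $f$ is needed.

\begin{theorem}\label{schatten}
Let $G$, $f\neq0$ and $T\neq0$ be as in Theorem \ref{main}, and let $0<p\leq2$. Then
$$M_fT\in\Lc_p\quad\Longleftrightarrow\quad f\in\ell_p(L_2)\ \text{ and }\ T\in\ell_p(L_2).$$
Moreover, $\|M_fT\|_p\leq C\|f\|_{\ell_p(L_2)}\|T\|_{\ell_p(L_2)}$.
\end{theorem}

For $p>2$ there is in general no criterion which separates $f$ from $T$; see Remark \ref{no-product}.

On $\Rl^d$, part \eqref{mb} and the sufficiency in Theorem \ref{schatten} are the classical results of \cite{BS,BKS}; for necessity when $p=1$ see \cite[Chapter 4]{Simon}. For $p=2$, Levitina, Sukochev and Zanin \cite[Theorem 1.3]{LeSZ} assume $f\in\ell_{2,\log}(L_\infty)$ and $g\in\ell_{2,\infty}(L_4)$. Each of \eqref{mc} and \eqref{md} weakens both assumptions. Other Euclidean estimates of this kind are in \cite{BKS,Weidl}. The Orlicz condition goes back to Solomyak \cite{Solomyak}; see \cite{SZ} for all dimensions and \cite{LZ} for diagonal operators on quantum tori. Boundedness and compactness of product-convolution operators on locally compact groups were studied by means of mixed norms in \cite{BusbySmith}. Part \eqref{ma} complements \eqref{cwikel} and does not contain it.

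Next we make \eqref{amalgam} explicit for functions of a sub-Laplacian. Let $d\nu=\lambda^{\frac Q2-1}d\lambda$ on $\Rl_+$. For $j\geq1$, let $\Av_jF$ be the function equal, on each interval
$$I^j_n=[n^{2/j},(n+1)^{2/j}),\quad n=0,1,2,\ldots,$$
to the $\nu$-average of $F$ over that interval. Set $[g]_{j,q}=(\Av_j|g|^q)^{1/q}$.

\begin{theorem}\label{multipliers}
Let $G$ be a stratified Lie group of step $\kappa$ and let $g$ be a Borel function on $\Rl_+$.
\begin{enumerate}[{\rm (i)}]
\item\label{mua} If $0<p<q<\infty$, then
$$c\|[g]_{\kappa,q}\|_{L_p(\nu)}\leq\|g(-\Delta)\|_{\ell_p(L_q)}\leq C\|[g]_{1,q}\|_{L_p(\nu)}.$$
\item\label{mub} If $\Delta$ is the standard sub-Laplacian of the Heisenberg group $\Heis^d$, then for all $0<p,q<\infty$
$$c\|[g]_{2,q}\|_{L_p(\nu)}\leq\|g(-\Delta)\|_{\ell_p(L_q)}\leq C\|[g]_{2,q}\|_{L_p(\nu)}.$$
\end{enumerate}
Both assertions also hold with $\ell_{p,\infty}(L_q)$ and $L_{p,\infty}(\nu)$ in place of $\ell_p(L_q)$ and $L_p(\nu)$.
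\end{theorem}

For example, let $0<p\leq2$ and let $f,g$ be nonzero. On $\Heis^d$ we have $M_fg(-\Delta)\in\Lc_p$ if and only if
$$f\in\ell_p(L_2)\quad\text{and}\quad\sum_{n\geq0}(1+n)^{d(1-\frac p2)}\Big(\int_n^{n+1}|g(\lambda)|^2\lambda^d\,d\lambda\Big)^{\frac p2}<\infty.$$
On $\Rl^d$ the relevant intervals are $[n^2,(n+1)^2)$ instead. The difference reflects the transport along the centre found by Bahouri, G\'erard and Xu \cite{BGX}.

For Bessel potentials we obtain the endpoint form of \eqref{msz}.

\begin{corollary}\label{bessel}
On every stratified Lie group,
$$\|M_f(1-\Delta)^{-\frac Q{2p}}\|_{p,\infty}\leq C\begin{cases}\|f\|_{\ell_p(L_2)},&0<p<2,\\ \|f\|_{\ell_2(L_2\log L)},&p=2.\end{cases}$$
\end{corollary}

Whether an Orlicz condition suffices in the critical non-abelian case is left open in \cite[Section 1.4]{LMSZ}. For graded groups see Remark \ref{graded}.

Our last result shows that the conditions on $f$ in \eqref{mb} and \eqref{mc} are sharp. The homogeneous norm $|x|$ is specified in Section \ref{sec-optimal}.

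\begin{theorem}\label{optimal}
Let $G$ be a stratified Lie group. Call $f$ \emph{$p$-admissible} if there is a constant $C_f$ such that $\|M_fT\|_{p,\infty}\leq C_f\|T\|_{\ell_{p,\infty}(L_2)}$ for all $T\in\VN(G)$.
\begin{enumerate}[{\rm (i)}]
\item\label{oa} For $0<p<2$, a function $f$ is $p$-admissible if and only if $f\in\ell_p(L_2)$.
\item\label{ob} Let $|f(x)|$ be a non-increasing function of $|x|$. Then the following are equivalent: $f$ is $2$-admissible; $\int_G|f|^2(1+|\log|x||)\,dx<\infty$; $f\in\ell_2(L_2\log L)\cap\ell_{2,\log}(L_2)$.
\end{enumerate}
\end{theorem}

We do not characterise the $2$-admissible functions without the monotonicity assumption. Nor do we close the gap in Theorem \ref{multipliers}.\eqref{mua} for a general stratified group. There the exact condition on $g$ is available only in the form \eqref{amalgam}.

\section{Notations and conventions}\label{sec-notation}

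Until Section \ref{sec-multipliers}, $G$ is as in Theorem \ref{main}. Constants $c,C>0$ may depend on $G$, on the exponents and on fixed auxiliary sets and functions. We write $|W|$ for the Haar measure of $W\subset G$, $M_W$ for multiplication by $\chi_W$, and
$$A_W=M_WAM_W.$$
The algebra $\VN(G)$ is the commutant of the right translations $\rho(z)u(x)=u(xz)$. Every element of $L_2(\tau)$ has an integral kernel $k(xy^{-1})$ with $k\in L_2(G)$ of the same norm. By \cite[Section 3]{MSZ} and normality,
\begin{equation}\label{hs}
\|M_fT\|_2=\|f\|_{L_2(G)}\|T\|_{L_2(\tau)},\qquad \Tr K_W=|W|\tau(K),\quad 0\leq K\in\VN(G).
\end{equation}

Singular values are denoted by $\mu(0,A)\geq\mu(1,A)\geq\ldots$. We put $n(s,A)=\Tr\chi_{(s,\infty)}(|A|)$ and define $n_\tau(s,T)$ likewise with $\tau$. Then
$$\|A\|_r^r=\int_0^\infty n(s,A)\,d(s^r),\qquad\|A\|_{r,\infty}^r=\sup_{s>0}s^rn(s,A),$$
and similarly in $L_r(\tau)$ and $L_{r,\infty}(\tau)$. The subscript $E$ stands for either $r$ or $(r,\infty)$, where $0<r<\infty$.

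\subsection*{Function spaces}
Fix compact neighbourhoods $U_0,U$ of the identity with $U_0^{-1}U_0\subset U$. Choose a maximal set $\Gamma$ for which the sets $U_0\gamma$, $\gamma\in\Gamma$, are disjoint. The sets $U\gamma$ cover $G$. By comparison of volumes, $\{W\gamma\}_{\gamma\in\Gamma}$ has bounded multiplicity for each compact $W$. Choose a Borel partition $G=\bigsqcup_\gamma D_\gamma$ with $U_0\gamma\subset D_\gamma\subset U\gamma$, and set
$$f_\gamma=f\chi_{D_\gamma},\qquad a_\gamma=\|f_\gamma\|_{L_2},\qquad
\alpha_\gamma=\inf\Big\{\alpha>0:\int_{D_\gamma}|f|^2\log\Big(e+\frac{|f|}\alpha\Big)\leq\alpha^2\Big\}.$$
Thus $\alpha_\gamma$ is a Luxemburg norm, and $a_\gamma\leq\alpha_\gamma\leq C_q\|f_\gamma\|_{L_q}$ for $q>2$. The norms of $f$ in $\ell_p(L_q)$, $\ell_{p,\infty}(L_q)$ and $\ell_{2,\log}(L_q)$ are the corresponding norms of the sequence $\{\|f_\gamma\|_{L_q}\}$. Here $\|b\|_{2,\log}^2=\sum_{k\geq1}(b_k^*)^2\log(k+1)$, where $b^*$ is the non-increasing rearrangement. These are the spaces of \cite[Section 6]{MSZ}, with the cells translated on the side on which $\VN(G)$ is invariant. Finally, $\|f\|^2_{\ell_2(L_2\log L)}=\sum_\gamma\alpha_\gamma^2$.

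\subsection*{The map $\Phi$}
On a Lie group we take $\eta\in C_c^\infty(G)$. In general, the Gleason--Yamabe theorem gives an open subgroup $G_0$ with a compact normal subgroup $N_0$ such that $G_0/N_0$ is a Lie group. We then take $\eta\in C_c^\infty(G_0/N_0)$, lifted to $G_0$ and extended by zero. Put $S=\supp\eta$.

The map $\Phi$ is unital and completely positive. It preserves $\VN(G)$, since $\rho(y)M_{\eta_z}\rho(y)^*=M_{\eta_{yz}}$. It preserves $\tau$, since by \eqref{hs}
$$|U|\tau(\Phi(K))=\tau(K)\int_G\int_U\eta(xz)^2\,dx\,dz=|U|\tau(K),\quad K\geq0.$$

\subsection*{Unbounded factors}
For unbounded $T$, the quantities \eqref{amalgam} are defined as the suprema of their values on $T_m=T\chi_{[0,m]}(|T|)$. We say that $M_fT$ lies in an ideal if it is defined on the domain of $T$ and extends to an element of that ideal. Let $f_m=f\chi_{W_m\cap\{|f|\leq m\}}$, with compact sets $W_m\uparrow G$. If the operators $M_{f_m}T_m$ are uniformly bounded, then $M_fT$ is bounded by Fatou's lemma. In that case they are obtained from $M_fT$ by multiplying on both sides by projections increasing to $1$. Hence $\|M_fT\|_E=\sup_m\|M_{f_m}T_m\|_E$. So in proving upper estimates we may, and do, assume that $T\in\VN(G)$ and that $f$ is bounded with compact support.

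\subsection*{A concave trace functional}
Let
$$h(t)=\frac t{1+t},\qquad H(X)=\Tr h(X^*X)=\Tr h(XX^*).$$
We have $n(1,X)\leq2H(X)\leq2\|X\|_2^2$ and $h(Ct)\leq Ch(t)$ for $C\geq1$. The function $h$ is operator monotone and operator concave, and $h(0)=0$. So Jensen's operator inequality \cite{HP} gives
\begin{equation}\label{jensen}
\Psi(h(A))\leq h(\Psi(A)),\quad A\geq0,
\end{equation}
for every completely positive map $\Psi$ with $\Psi(1)\leq1$. If $A=\sum_iA_i$ with $A_i\geq0$, then
\begin{equation}\label{subadd}
\Tr h(A)=\sum_i\Tr A_i^{\frac12}(1+A)^{-1}A_i^{\frac12}\leq\sum_i\Tr h(A_i).
\end{equation}
For $0<r<m$ we have $\int_0^\infty h(x^mt^{-m/r})\,dt=c_{r,m}x^r$. Consequently
\begin{equation}\label{elementary}
\sup_{s>0}s^r\,\Tr h(|A/s|^m)\leq c_{r,m}\|A\|^r_{r,\infty},\qquad\int_0^\infty\Tr h(|A/s|^m)\,d(s^r)=c_{r,m}\|A\|_r^r.
\end{equation}
The same holds for any semifinite trace in place of $\mathrm{Tr}$.

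\section{Mixed-norm spaces in group von Neumann algebras}

In this section $0\leq K\in\VN(G)$. We prove the following assertion, which shows in particular that the spaces \eqref{amalgam} do not depend on $\eta$.

\begin{theorem}\label{local}
For every compact $W\subset G$ of positive measure,
$$c\|K_W\|_E\leq\|\Phi(K)\|_{L_E(\tau)}\leq C\|K_W\|_E.$$
\end{theorem}

\begin{lemma}\label{domination}
For every compact $W$ we have
$$K_W\leq C\,\Phi(K)_W,\qquad n(s,K_W)\leq C\,n_\tau(s/C,\Phi(K)),\quad s>0.$$
\end{lemma}
\begin{proof}
Let $Z=W^{-1}S$ and $\zeta=\|\eta\|_{L_1}^{-1}\int_Z\eta_z\,dz$. Then $\zeta=1$ on $W$, and $W'=\supp\zeta$ is compact. By the Cauchy--Schwarz inequality,
$$\|K^{\frac12}M_\zeta u\|^2\leq\frac{|Z|}{\|\eta\|_{L_1}^2}\int_Z\|K^{\frac12}M_{\eta_z}u\|^2\,dz.$$
Hence $A:=M_\zeta KM_\zeta\leq B:=C\Phi(K)$. Since $A_W=K_W$, the first claim follows.

Let $P\leq\chi_{(s,\infty)}(A)$ be a projection of finite rank $N$, and let $e=\chi_{[0,s/2]}(B)$. From $sP\leq B$ we get $\|PeP\|_\infty=\|ePe\|_\infty\leq\frac12$. Since $P\leq M_{W'}$, \eqref{hs} gives
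$$\frac N2\leq\Tr P(1-e)P\leq\Tr(1-e)_{W'}=|W'|\,n_\tau(s/2,B).$$
This bounds $n(s,A)$, and hence $n(s,K_W)$.
\end{proof}

\begin{lemma}\label{sets}
Let $W_0,W$ be compact sets of positive measure and let $\theta=|W_0|/|W_0^{-1}W|$. Then
$$n(s,K_W)\leq\frac2\theta\,n(\theta s/2,K_{W_0}),\quad s>0.$$
\end{lemma}
\begin{proof}
Let $P\leq\chi_{(s,\infty)}(K_W)$ be a projection of finite rank $N$. The function $z\mapsto\Tr PM_{W_0z}P$ vanishes outside $W_0^{-1}W$ and has integral $|W_0|N$. So it is at least $\theta N$ at some point $z$. For this $z$, the contraction $PM_{W_0z}P$, of rank at most $N$, has at least $\theta N/2$ eigenvalues larger than $\theta/2$. The same is then true of $P_{W_0z}$. Now $sP_{W_0z}\leq(K_{W_0z})_W$, and $K_{W_0z}$ is unitarily equivalent to $K_{W_0}$. Hence $n(\theta s/2,K_{W_0})\geq\theta N/2$.
\end{proof}

\begin{lemma}\label{propagation}
Let $B=\Phi(K)$.
\begin{enumerate}[{\rm (i)}]
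\item For every compact $W$ we have $\|B_W\|_E\leq C\|K_W\|_E$.
\item If $m\in\mathbb N$ and $W=(SS^{-1})^mU$, then $(B^m)_U=((B_W)^m)_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only $z\in Z=W^{-1}S$ contribute to $B_W=\int M_{\eta_z}K_WM_{\eta_z}\,dz$. Cover $W$ by finitely many cosets $G_0y$. On each of them the functions $\eta_z$, $z\in Z$, form a bounded family of smooth functions on $G_0/N_0$. Fourier series in finitely many charts therefore give
$$\eta_z(x)=\sum_{j\geq1}c_j(z)\varphi_j(x),\quad x\in W,\ z\in Z,$$
where $|\varphi_j|\leq1$ and $\sup_Z|c_j|=O(j^{-N})$ for every $N$. Thus
$$B_W=\sum_{j,k}\Big(\int_Zc_j\overline{c_k}\Big)M_{\varphi_j}K_WM_{\varphi_k}^*.$$
The coefficients decay rapidly, and $\|\cdot\|_E$ is equivalent to an $\varepsilon$-norm for some $\varepsilon>0$. This proves (i).

(ii) Since $\supp\eta_z=Sz^{-1}$, we have $M_{W'}B=M_{W'}BM_{SS^{-1}W'}$ for every compact $W'$. Apply this $m$ times.
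\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The first inequality follows from Lemma \ref{domination}. For the second, fix an integer $m>r$. By Lemma \ref{sets} we may take $W=(SS^{-1})^mU$. Let $B=\Phi(K)$. By \eqref{hs}, \eqref{jensen} and Lemma \ref{propagation}.(ii),
$$\tfrac12|U|\,n_\tau(s,B)\leq\Tr h(s^{-m}B^m)_U\leq\Tr h(s^{-m}(B^m)_U)\leq\Tr h(s^{-m}(B_W)^m).$$
Now \eqref{elementary} and Lemma \ref{propagation}.(i) give $\|B\|_{L_E(\tau)}\leq C\|B_W\|_E\leq C\|K_W\|_E$.
\end{proof}

For $T\in\VN(G)$ we write from now on
$$\widetilde T=\Phi(TT^*)^{\frac12}.$$
Lemma \ref{domination} gives $(M_UT)(M_UT)^*\leq C(M_U\widetilde T)(M_U\widetilde T)^*$. Hence $M_UT=M_U\widetilde TR$ for an operator $R$ with $\|R\|_\infty\leq C$. Conjugating by right translations, we get
\begin{equation}\label{factor}
M_{f_\gamma}T=M_{f_\gamma}\widetilde TR_\gamma,\qquad\|R_\gamma\|_\infty\leq C,\quad\gamma\in\Gamma.
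\end{equation}

\section{Cwikel-type estimates for $p\neq2$}

For $p<2$, averaging $|X|^2$ over unitary conjugates can only increase $\|X\|_p$. In the language of majorisation this principle was used in \cite{LeSZ}, and on noncommutative tori in \cite{MP}. We apply it to small right translations.

\begin{proposition}\label{master}
We have
$$H(M_fT)\leq C\sum_{\gamma\in\Gamma}\tau\big(h(a_\gamma^2\,\Phi(TT^*))\big).$$
\end{proposition}
\begin{proof}
Since $|M_fT|^2=\sum_\gamma|M_{f_\gamma}T|^2$, \eqref{subadd} reduces us to one cell. After a right translation, $V=|f|^2$ is supported in $U$. Let $a^2=\int V$. The map $\Psi(A)=|U|^{-1}\int_U\rho(z)A\rho(z)^*\,dz$ is unital, completely positive and preserves $\mathrm{Tr}$. As $T$ commutes with $\rho(z)$,
$$\Psi(T^*M_VT)=T^*M_{V'}T,\qquad V'(x)=\frac1{|U|}\int_UV(xz)\,dz\leq\frac{a^2}{|U|}\chi_W(x),$$
where $W=UU^{-1}$. By \eqref{jensen},
$$H(M_fT)\leq\Tr h(T^*M_{V'}T)\leq C\,\Tr h(a^2(TT^*)_W).$$
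Since $\Tr h(A)=\int_0^\infty n(s,A)h'(s)\,ds$, and likewise for $\tau$, Lemma \ref{domination} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.\eqref{mb} and of the estimate in Theorem \ref{schatten}]
Proposition \ref{master}, applied to $f/s$, gives
$$n(s,M_fT)\leq C\sum_\gamma\tau\big(h(|a_\gamma\widetilde T/s|^2)\big).$$
For $p<2$, apply \eqref{elementary} with $r=p$ and $m=2$ to each term. We obtain
$$\|M_fT\|_{p,\infty}^p\leq C\sum_\gamma a_\gamma^p\,\|\widetilde T\|^p_{L_{p,\infty}(\tau)},\qquad
\|M_fT\|_p^p\leq C\sum_\gamma a_\gamma^p\,\|\widetilde T\|^p_{L_p(\tau)}.$$
The case $p=2$ of Theorem \ref{schatten} is \eqref{hs}, because $\Phi$ preserves $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.\eqref{ma}]
For $p>2$ the ideal $\Lc_{p/2,\infty}$ is normable. Hence, by \eqref{factor} and \eqref{cwikel},
\[
\|M_fT\|^2_{p,\infty}=\Big\|\sum_\gamma|M_{f_\gamma}T|^2\Big\|_{\frac p2,\infty}\leq C\sum_\gamma\|M_{f_\gamma}\widetilde T\|^2_{p,\infty}\leq C\sum_\gamma\|f_\gamma\|_{L_p}^2\|\widetilde T\|^2_{L_{p,\infty}(\tau)}.\qedhere
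\]
\end{proof}

\section{Cwikel-type estimates in $\Lc_{2,\infty}$}

The next lemma uses Cwikel's dyadic splitting \cite{Cwikel} with a third term. A similar three-term splitting was used on quantum tori by Liu and Zhang \cite{LZ}. Their third term has finite rank; ours is controlled by Proposition \ref{master}.

\begin{lemma}\label{splitting}
Let $q>2$, $\|T\|_{\ell_{2,\infty}(L_q)}\leq1$ and $0<w\leq1$. Then $M_fT=Y+Z$, where
$$\|Z\|_\infty\leq w,\qquad H(Y)\leq C\sum_\gamma\Big(\alpha_\gamma^2+a_\gamma^2\log\frac1w\Big).$$
\end{lemma}
\begin{proof}
By the assumption and \eqref{elementary},
\begin{equation}\label{psi}
\tau\big(h(t^q\,\Phi(|T^*|^q))\big)\leq Ct^2,\quad t>0.
\end{equation}
As $\Phi$ preserves $\tau$, \eqref{jensen} yields $n_\tau(s,T)\leq2\tau(h(s^{-q}|T^*|^q))\leq Cs^{-2}$. Put $T_k=T\chi_{(2^{-k-1},2^{-k}]}(|T|)$ for $k\in\Itgr$. Then
$$\|T_k\|_\infty\leq2^{-k},\qquad\|T_k\|_{L_2(\tau)}\leq C,\qquad T_kT_l^*=0\ \text{ for }k\neq l.$$

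We ignore the cells on which $f=0$. For $x\in D_\gamma$, let $i(x)=i_\gamma$ be the least integer with $\alpha_\gamma\leq2^{i_\gamma}$. Let $j(x)$ be the least integer $j\geq i_\gamma$ with $|f(x)|\leq w2^j$. Then
\begin{equation}\label{gap}
j(x)-i(x)\leq C\log\Big(e+\frac{|f(x)|}{\alpha_\gamma}\Big)+C\log\frac1w,\quad x\in D_\gamma.
\end{equation}
Write $M_fT=Y_1+Y_2+Z$, where
$$Y_1=\sum_kM_{f\chi_{\{k\leq i\}}}T_k,\qquad Y_2=\sum_kM_{f\chi_{\{i<k\leq j\}}}T_k,\qquad Z=\sum_{l\geq1}\sum_kM_{f\chi_{\{j=k-l\}}}T_k.$$
For fixed $l$, the terms of $Z$ have orthogonal ranges, orthogonal initial spaces and norms at most $w2^{-l}$. Hence $\|Z\|_\infty\leq w$. The terms of $Y_2$ are orthogonal in $\Lc_2$, so \eqref{hs} and \eqref{gap} give
$$H(Y_2)\leq\|Y_2\|_2^2\leq C\int_G|f|^2(j-i)\leq C\sum_\gamma\Big(\alpha_\gamma^2+a_\gamma^2\log\frac1w\Big).$$
Finally, $Y_1=\sum_\gamma M_{f_\gamma}T^\gamma$ with $T^\gamma=\sum_{k\leq i_\gamma}T_k$. Since $2^{i_\gamma+1}<4\alpha_\gamma$, we have $T^\gamma(T^\gamma)^*\leq(4\alpha_\gamma)^{q-2}|T^*|^q$. By \eqref{subadd}, Proposition \ref{master}, the inequality $a_\gamma\leq\alpha_\gamma$ and \eqref{psi},
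$$H(Y_1)\leq\sum_\gamma H(M_{f_\gamma}T^\gamma)\leq C\sum_\gamma\tau\big(h(\alpha_\gamma^q\,\Phi(|T^*|^q))\big)\leq C\sum_\gamma\alpha_\gamma^2.$$
Take $Y=Y_1+Y_2$, and use $|Y|^2\leq2|Y_1|^2+2|Y_2|^2$ and \eqref{subadd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.\eqref{md}]
Normalise $T$ and take $w=1$. Then $n(2,M_fT)\leq n(1,Y)\leq C\|f\|^2_{\ell_2(L_2\log L)}$. Apply this to $f/s$ for all $s>0$.
\end{proof}

The weights in the next proof are those of the Stein--Weiss proof that $L_{1,\infty}$ is logarithmically convex; compare \cite[Section 5]{LeSZ}.

\begin{proof}[Proof of Theorem \ref{main}.\eqref{mc}]
Let $K=TT^*$, $B=\Phi(K)=\widetilde T^2$ and $W=(SS^{-1})^2U$. By Theorem \ref{local} and Lemma \ref{propagation},
$$\|\widetilde T\|^4_{\ell_{2,\infty}(L_4)}\leq C\|(B^2)_U\|_{\frac12,\infty}\leq C\|B_W\|^2_{1,\infty}\leq C\|K_W\|^2_{1,\infty}\leq C\|T\|^4_{\ell_{2,\infty}(L_2)}.$$
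So we may normalise $\|T\|_{\ell_{2,\infty}(L_2)}$ to be a small constant for which Lemma \ref{splitting} applies to $\widetilde T$ with $q=4$.

List the cells on which $f\neq0$ as $\gamma_1,\gamma_2,\ldots$, with $a_{\gamma_k}$ non-increasing. The lemma, with $w=k^{-2}$, gives $M_{f_{\gamma_k}}\widetilde T=Y_k+Z_k$. Multiplying on the left by $M_{D_{\gamma_k}}$, we may assume that the $Y_k$ have orthogonal ranges. By \eqref{factor}, $M_fT=Y+Z$ with $Y=\sum_kY_kR_{\gamma_k}$ and $Z=\sum_kZ_kR_{\gamma_k}$. Here $\|Z\|_\infty\leq C\sum_kk^{-2}=:C_0$, and \eqref{subadd} gives
$$n(C_0+1,M_fT)\leq2H(Y)\leq C\sum_kH(Y_k)\leq C\sum_k\big(\alpha_{\gamma_k}^2+a_{\gamma_k}^2\log k\big).$$
Again, apply this to $f/s$.
\end{proof}

\section{Necessary conditions}

\begin{lemma}\label{lower}
For every nonzero $T\in\VN(G)$ there is $c_T>0$ such that, for all bounded compactly supported $f$,
$$n(c_Ts,M_fT)\geq c_T\,\#\{\gamma:a_\gamma>s\},\quad s>0.$$
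\end{lemma}
\begin{proof}
Multiplying $T$ on the right by a suitable projection of finite trace and by a scalar, we may assume that $T$ has kernel $k(xy^{-1})$ with $\|k\|_{L_2}=1$. Let $J=\{\gamma:a_\gamma>s\}$ and $N=\#J$. Put $\varphi=\sum_{\gamma\in J}a_\gamma^{-1}f_\gamma$ and $X=M_\varphi T$. Since $|\varphi|\leq|f|/s$, it suffices to prove $n(c_T,X)\geq c_TN$. By \eqref{hs}, $\|X\|_2^2=N$. We approximate $X$ in two ways.

First, choose $k_1\in C_c(G)$ with $\|k-k_1\|_{L_2}\leq\frac14$, and let $X_1$ have kernel $\varphi(x)k_1(xy^{-1})$. Then $\|X-X_1\|_2^2\leq N/16$. With $W=(\supp k_1)^{-1}U$,
$$\|X_1u\|^2\leq\|k_1\|_{L_2}^2\sum_{\gamma\in J}\|u\|^2_{L_2(W\gamma)}\leq C_T\|u\|^2.$$
Therefore $\sum_{i<n}\mu(i,X)^2\leq N/8+2C_Tn$ for every $n$.

Second, the map $x\mapsto k(x\,\cdot^{-1})\in L_2(G)$ is continuous. Partition $U$ into Borel sets $U_1,\ldots,U_b$ on each of which it oscillates by at most $\frac14$, and pick $x_i\in U_i$. For $x\in D_\gamma\cap U_i\gamma$, replace $k(xy^{-1})$ by $k(x_i\gamma y^{-1})$ in the kernel of $X$. The resulting operator $X_2$ has rank at most $bN$, and $\|X-X_2\|_2^2\leq N/16$. Therefore $\sum_{i\geq bN}\mu(i,X)^2\leq N/16$.

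Take $\delta=(4b)^{-1/2}$ and $n=n(\delta,X)$. Then
$$N=\sum_i\mu(i,X)^2\leq\frac N8+2C_Tn+\delta^2bN+\frac N{16},$$
so $n\geq N/(4C_T)$. The numbers $b$ and $C_T$ do not depend on $f$ or $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.\eqref{me} and of necessity in Theorem \ref{schatten}]
Let $E$ be $p$ or $(p,\infty)$, and suppose $\|M_fT\|_E<\infty$. Let $T_m$ be the truncations of Section \ref{sec-notation}. Choose a compact $W$ of positive measure on which $|f|\geq\delta>0$. Theorem \ref{local}, applied to $K=T_mT_m^*$ with $r=p/2$, gives
$$\|\widetilde{T_m}\|_{L_E(\tau)}\leq C\|M_WT_m\|_E\leq C\delta^{-1}\|M_fT\|_E$$
for all $m$. This is the condition on $T$. For the condition on $f$, fix $m$ with $T_m\neq0$ and apply Lemma \ref{lower} to $T_m$ and the truncations of $f$.
\end{proof}

\section{Functions of the sub-Laplacian}\label{sec-multipliers}

From now on $G$ is stratified of step $\kappa$, with dilations $\delta_t$. The operator $L=-\Delta=-\sum_iX_i^2$ commutes with right translations. We use three standard facts.
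\begin{itemize}
\item $\tau(F(L))=c_G\int F\,d\nu$ for Borel $F\geq0$ \cite[Proposition 3]{Christ}, \cite[Section 4]{MSZ}.
\item The convolution kernel of $\cos(t\sqrt L)$ is supported in the Carnot--Carath\'eodory ball of radius $|t|$ \cite{Melrose}.
\item $X_{i_1}\cdots X_{i_j}(1+L)^{-j/2}$ is bounded \cite[Corollary 4.13]{Folland}.
\end{itemize}
In this section $F\geq0$ is a bounded Borel function of bounded support, and $\varepsilon=1/m$ with $m\geq2$ an integer. The first lemma is a version of the familiar factorisation into Hilbert--Schmidt operators.

\begin{lemma}\label{factorisation}
Let $K,R\in\VN(G)$ be positive and commuting, with $R\geq1$ on the range of $K$. If the convolution kernel of $R$ is supported in a compact set $S_0$, then
$$\|K_U\|_\varepsilon^\varepsilon\leq C_{\varepsilon,S_0}\,\tau(R^2)^{1-\varepsilon}\tau(K)^\varepsilon.$$
\end{lemma}
\begin{proof}
Write $K^{1/2}=R^{m-1}X$ with $0\leq X\leq K^{1/2}$, and let $W_i=(S_0^{-1})^iU$. Then
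$$M_UK^{\frac12}=(M_{W_0}R)\cdots(M_{W_{m-2}}R)(M_{W_{m-1}}X).$$
By \eqref{hs} and H\"older's inequality, $\|K_U\|_\varepsilon=\|M_UK^{1/2}\|^2_{2/m}\leq C\tau(R^2)^{m-1}\tau(K)$.
\end{proof}

\begin{lemma}\label{window}
The inequality
$$\|F(L)_U\|_\varepsilon^\varepsilon\leq C\int(\Av_jF)^\varepsilon\,d\nu$$
holds with $j=1$ on every stratified group. It holds with $j=2$ for the standard sub-Laplacian on $\Heis^d$.
\end{lemma}
\begin{proof}
Since $\|\cdot\|_\varepsilon^\varepsilon$ is subadditive, we may assume that $F$ is supported in one interval $I^j_n$, where it has average $b$. We must prove the bound $C\nu(I_n^j)b^\varepsilon$.

Fix an even Schwartz function $\sigma\geq0$ with compactly supported Fourier transform and with $\sigma\geq1$ on $[-1,1]$. Put $\sigma_y(t)=\sigma(t-y)+\sigma(t+y)$. By finite propagation speed, the kernels of $\sigma_y(\sqrt L)$ are supported in one compact set. For $j=1$, apply Lemma \ref{factorisation} with $R=\sigma_n(\sqrt L)$ and note that $\tau(R^2)\leq C(1+n)^{Q-1}\leq C\nu(I^1_n)$.

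Now let $G=\Heis^d$ and $j=2$. As $I_0^2=I_0^1$, we may assume $n\geq1$. Then $\nu(I_n^2)$ is comparable to $n^d$. Let $\mathsf Z$ be the suitably normalised self-adjoint generator of the central translations. The Plancherel formula (see \cite{Thangavelu}) reads
\begin{equation}\label{fan}
\tau(\varphi(L,\mathsf Z))=c\sum_{k\geq0}\binom{k+d-1}k\int_\Rl\varphi((2k+d)|\lambda|,\lambda)\,|\lambda|^d\,d\lambda,\quad\varphi\geq0.
\end{equation}
Let $y\geq0$. For fixed $\lambda$, at most $1+C(1+y)/|\lambda|$ values of $k$ satisfy $|\sqrt{(2k+d)|\lambda|}-y|\leq1$. For each of them $\binom{k+d-1}k|\lambda|^{d-1}\leq C(1+y)^{2d-2}$. So the joint spectral projection for $\{|\sqrt L-y|\leq1,\ |\mathsf Z-l|\leq1\}$ has trace at most $C(1+y)^{2d-2}(1+y+|l|)$. By the rapid decay of $\sigma$, the operators $R_l=\sigma(\mathsf Z-l)\sigma_{\sqrt n}(\sqrt L)$, $l\in\Itgr$, satisfy
$$\tau(R_l^2)\leq Cn^{d-1}(\sqrt n+|l|).$$
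Their kernels are supported in one compact set, and $R_l\geq1$ where $L\in I_n^2$ and $\mathsf Z\in[l,l+1)$.

Split $F(L)$ according to the value of $k$ in \eqref{fan}. On the part with $2k+d>\sqrt n$ we have $|\mathsf Z|\leq2\sqrt n$. Split this part further into pieces $K_l$ with $\mathsf Z\in[l,l+1)$, where $|l|\leq3\sqrt n$. Lemma \ref{factorisation} and H\"older's inequality give
$$\sum_l\|(K_l)_U\|_\varepsilon^\varepsilon\leq C\Big(\sum_{|l|\leq3\sqrt n}\tau(R_l^2)\Big)^{1-\varepsilon}\tau(F(L))^\varepsilon\leq Cn^db^\varepsilon.$$
Now fix $k$ with $2k+d\leq\sqrt n$. By \eqref{fan}, the corresponding part has trace at most $Cbn^d(k+1)^{-2}$. On it $(2k+d)|\mathsf Z|\in[n,n+1)$, so at most four values of $l$ occur. For each of them $\tau(R_l^2)\leq Cn^d/(k+1)$. By Lemma \ref{factorisation}, these parts contribute at most
\[
C\sum_{k\geq0}\Big(\frac{n^d}{k+1}\Big)^{1-\varepsilon}\Big(\frac{bn^d}{(k+1)^2}\Big)^\varepsilon=Cn^db^\varepsilon\sum_{k\geq0}(k+1)^{-1-\varepsilon}.\qedhere
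\]
\end{proof}

The next lemma is a local smoothing estimate. It rests on commutation with the generator of dilations, as in Mourre theory; see \cite{Mantoiu} for that method on graded groups.

\begin{lemma}\label{smoothing}
We have $\|F(L)_U\|_\infty\leq C\sup\Av_\kappa F$.
\end{lemma}
\begin{proof}
Assume $\Av_\kappa F\leq1$. The part of $F$ on $[0,1)$ is handled by \eqref{hs}, so we discard it. Put $\Lambda=L^{\kappa/2}$. Then $F(L)=F_1(\Lambda)$, where $F_1=0$ on $[0,1)$ and $\int_n^{n+1}F_1(\lambda)\,d\lambda\leq C$ for $n\geq1$.

Let $u\in C_c^\infty(\Omega)$, where $\Omega$ is a fixed bounded open set containing $U$. Put $u_t=t^{Q/2}u\circ\delta_t$ and $\dot u=\frac d{dt}u_t|_{t=1}$. We can write $\dot u=c_0u+\sum_iY_i(c_iu)$, where the $c_i$ are fixed smooth functions and the $Y_i$ are right-invariant vector fields. Each $Y_i$ is a polynomial of degree at most $\kappa$ in the horizontal fields. Hence $v=(1+\Lambda)^{-1}\dot u$ satisfies $\|v\|\leq C\|u\|$.

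Let $m_u$ and $m_{u,v}$ be the spectral measures of $\Lambda$ for the pairs $(u,u)$ and $(u,v)$. For real $\varphi\in C_c^\infty(0,\infty)$ we have $\langle\varphi(\Lambda)u_t,u_t\rangle=\langle\varphi(t^\kappa\Lambda)u,u\rangle$. Differentiating at $t=1$,
$$\kappa\int\lambda\varphi'(\lambda)\,dm_u=2\Re\int(1+\lambda)\varphi(\lambda)\,dm_{u,v}.$$
So $\lambda\,dm_u=\omega(\lambda)\,d\lambda$, where the function $\omega$ has distributional derivative $-\frac2\kappa(1+\lambda)\Re m_{u,v}$. On $J_n=(n,n+1)$, $n\geq1$, it is bounded by its integral plus its variation:
$$\operatorname*{ess\,sup}_{J_n}\omega\leq Cn\big(m_u(J_n)+|m_{u,v}|(J_n)\big).$$
Consequently
$$\langle F(L)u,u\rangle=\int_1^\infty F_1(\lambda)\frac{\omega(\lambda)}\lambda\,d\lambda\leq C\big(\|u\|^2+\|u\|\|v\|\big)\leq C\|u\|^2.$$
The lemma follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multipliers}]
Put $F=|g|^q$, $r=p/q$ and $A=F(L)_U$. By monotone convergence we may assume that $F$ is bounded and has bounded support. By Theorem \ref{local} we must compare $\|A\|_E$ with $\|\Av_jF\|_{L_E(\nu)}$. Fix $\varepsilon<r$, and let $s>0$.

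\eqref{mua} Here $r<1$. Split $F$ according to whether $\Av_1F>s$. Apply Lemma \ref{window} to the first part and \eqref{hs} to the second. This gives
$$n(2s,A)\leq C\int\min\{(\Av_1F/s)^\varepsilon,\ \Av_1F/s\}\,d\nu.$$
As $\varepsilon<r<1$, the upper bound follows, in both its strong and weak forms.

For the lower bound put $F'=F/(s+\Av_\kappa F)$ and $A'=F'(L)_U\leq A/s$. By Lemma \ref{smoothing}, $\|A'\|_\infty\leq C$. Hence
$$\nu\{\Av_\kappa F>s\}\leq2\int F'\,d\nu=C\,\Tr A'\leq C\,\Tr h(A')\leq C\,\Tr h(A/s).$$
Now use \eqref{elementary} with $m=1$.

\eqref{mub} Lemmas \ref{window} and \ref{smoothing} now both hold with $\Av_2$. Splitting $F$ according to whether $\Av_2F>s$, we get
$$n(Cs,A)\leq C\int_{\{\Av_2F>s\}}(\Av_2F/s)^\varepsilon\,d\nu.$$
This gives the upper bound for every $r>\varepsilon$.

For the lower bound let $N=\nu\{\Av_2F>s\}$, $F'=F\chi_{\{\Av_2F>s\}}/\Av_2F$ and $A'=F'(L)_U\leq A/s$. Then $\Tr A'=c_G|U|N$, while the two lemmas give $\|A'\|_\infty\leq C$ and $\|A'\|_{1/2}^{1/2}\leq CN$. So for every $\delta>0$,
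$$c_G|U|N\leq C\,n(\delta,A')+C\delta^{\frac12}N.$$
For a small fixed $\delta$ we conclude that $n(\delta s,A)\geq n(\delta,A')\geq cN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bessel}]
The function $g(\lambda)=(1+\lambda)^{-Q/(2p)}$ belongs to $L_{p,\infty}(\nu)$, and $[g]_{1,q}\leq Cg$. So $g(L)\in\ell_{p,\infty}(L_q)$ for every $q>p$. Apply parts \eqref{mb} and \eqref{md} of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{graded}
Let $P$ be a positive Rockland operator of order $m$ on a graded group, and let $T=(1+P)^{-Q/(mp)}$. The main theorem of \cite{LMSZ} implies $M_\psi(1+P)^{-\beta/m}\in\Lc_{Q/\beta,\infty}$ for all $\psi\in C_c^\infty(G)$ and $\beta>0$. By Theorem \ref{local}, $T\in\ell_{p,\infty}(L_q)$ for every $q$. Hence Corollary \ref{bessel} also holds for $T$.
\end{remark}

\section{Optimality of the conditions on $f$}\label{sec-optimal}

Take exponential coordinates $x_i$ adapted to the stratification, of degrees $w_i$, with $w_1=1$. Put $|x|=\max_i|x_i|^{1/w_i}$. The functions $e_t(x)=e^{itx_1}$ are characters of $G$, so conjugation by $M_{e_t}$ preserves $\VN(G)$. Call $T\in\VN(G)$ \emph{regular} if $M_UT\in\Lc_r$ for all $r>0$. By Theorems \ref{multipliers} and \ref{local}, $e^{t\Delta}$ is regular for $t>0$.

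\begin{lemma}\label{sums}
If $f$ is $p$-admissible and $T_1,\ldots,T_N$ are regular, then
$$\Big\|\bigoplus_jM_fT_j\Big\|_{p,\infty}\leq CC_f\Big\|\bigoplus_jM_UT_j\Big\|_{p,\infty},$$
where $C$ does not depend on $N$ or on the $T_j$.
\end{lemma}
\begin{proof}
Consider the row operator $Y_t=(M_{e_t}T_1,M_{e_{2t}}T_2,\ldots,M_{e_{Nt}}T_N)$. We have $|Y_t^*|\in\VN(G)$. Admissibility, Theorem \ref{local} and the polar decomposition give $\|M_fY_t\|_{p,\infty}\leq CC_f\|M_UY_t\|_{p,\infty}$.

Let $\varphi$ be $f$ or $\chi_U$. The matrix $|M_\varphi Y_t|^2$ has entries $(M_\varphi T_j)^*M_{e_{(k-j)t}}M_\varphi T_k$. Each $M_\varphi T_j$ is compact, and $M_{e_t}\to0$ weakly as $|t|\to\infty$. So the off-diagonal entries tend to zero in norm, and the singular values of $M_\varphi Y_t$ tend to those of $\bigoplus_jM_\varphi T_j$. For $\varphi=\chi_U$ they are uniformly bounded in $\ell_{p/2}$, so the weak quasi-norms converge as well. For $\varphi=f$ lower semicontinuity suffices.
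\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}.\eqref{oa}]
Sufficiency is Theorem \ref{main}.\eqref{mb}. Conversely, for any compact $X$, counting the singular values above a level $s$ and letting $s\to0$ gives $\|\bigoplus_{j\geq1}j^{-1/p}X\|_{p,\infty}=\|X\|_p$. Apply Lemma \ref{sums} with $T_j=j^{-1/p}e^\Delta$ and let $N\to\infty$. We get $\|M_fe^\Delta\|_p\leq CC_f\|M_Ue^\Delta\|_p<\infty$. By Theorem \ref{schatten}, $f\in\ell_p(L_2)$.
\end{proof}

The same argument shows that every $2$-admissible function lies in $L_2(G)$.

\begin{lemma}\label{alignment}
Let $f$ be $2$-admissible. For $l\geq1$ let $K_l\geq0$ have a regular square root, and let $u_l>0$, $v_l\in\mathbb N$ and $m_l\geq0$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $\|(K_l)_U\|_\infty\leq C/u_l$ and $\|(K_l)_U\|_{1/2}\leq Cu_l$;
\item $M_fK_lM_f^*$ has at least $v_l$ eigenvalues not less than $m_l/v_l$;
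\item $v_l/u_l=\theta^l$ for a fixed $\theta\neq1$.
\end{enumerate}
Then $\sum_lm_l<\infty$.
\end{lemma}
\begin{proof}
Consider finitely many $l$ with $m_l>0$. Group them by the dyadic interval which contains $y_l=\theta^l/m_l$. Within a group, $m_l$ is proportional to $\theta^l$ up to a factor $2$, so the sum over the group is at most $C_\theta$ times its largest term. It therefore suffices to bound $\sum_{l\in J}m_l$ uniformly over finite sets $J$ for which the $y_l$ lie in distinct dyadic intervals.

Choose $\delta>0$ so small that $c_l=\delta v_l/m_l\leq1$ for $l\in J$. Apply Lemma \ref{sums} to the family consisting of $\lfloor1/c_l\rfloor$ copies of $(c_lK_l)^{1/2}$ for each $l\in J$. Let $A_f$ and $A_U$ be the corresponding direct sums of the operators $c_lM_fK_lM_f^*$ and $c_l(K_l)_U$. Then $\|A_f\|_{1,\infty}\leq CC_f^2\|A_U\|_{1,\infty}$.

The operator $A_f$ has at least $\sum_Jv_l/(2c_l)$ eigenvalues not less than $\delta$. So $\|A_f\|_{1,\infty}\geq\frac12\sum_Jm_l$. The part of $A_U$ belonging to $l$ has norm at most $C\delta y_l$, and the square roots of its eigenvalues have sum at most $C(u_l/c_l)^{1/2}=C(\delta y_l)^{-1/2}$. Summing a geometric series,
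$$n(s,A_U)\leq Cs^{-\frac12}\sum_{l\in J:\ C\delta y_l>s}(\delta y_l)^{-\frac12}\leq\frac Cs.$$
Hence $\sum_Jm_l\leq CC_f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}.\eqref{ob}]
Let $f$ be $2$-admissible, so that $V=|f|^2\in L_1(G)$. Let $k$ be the convolution kernel of $e^\Delta$, normalised to equal $1$ at the identity. It is smooth, bounded and non-negative \cite{Folland}. Convolution with $k\circ\delta_t$ is the operator $P_t=ct^{-Q}e^{t^{-2}\Delta}$.

\emph{Behaviour at the identity.} Take $K_l=P_{2^l}$, $u_l=2^{lQ}$ and $v_l=1$. Condition (i) of Lemma \ref{alignment} follows from Lemma \ref{window} and monotone convergence. If $c_0$ is small and $B_l=\{|x|<c_02^{-l}\}$, then the kernel of $K_l$ is at least $\frac12$ on $B_l\times B_l$. Testing on $f\chi_{B_l}$ gives (ii) with $m_l=\frac12\int_{B_l}V$. Hence $\int V\log^+(1/|x|)\,dx<\infty$.

\emph{Behaviour at infinity.} Take $N=v_l=2^l$, $u_l=1$ and
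$$K_l=\frac1N\sum_{j=0}^{N-1}M_{e_{j/N}}P_tM_{e_{j/N}}^*,$$
with $t=t(l)\leq1$ to be chosen. All derivatives of the kernel of $K_l$ are bounded on compact sets, uniformly in $l$ and $t$. So $(K_l)_U$ is bounded in every $\Lc_r$, which gives regularity and (i).

As $t\to0$, the operator $M_fK_lM_f^*$ converges in $\Lc_2$ to an operator with the same nonzero eigenvalues as the Gram matrix of the vectors $N^{-1/2}fe_{j/N}$. Let $V_1(x_1)$ be the integral of $V$ over the remaining coordinates. It is non-increasing on $(0,\infty)$. So its $2\pi N$-periodisation is at least $\frac1{2\pi N}\int_{2\pi N}^\infty V_1$ everywhere. By Parseval's identity,
$$\frac1N\int_\Rl V_1(y)\Big|\sum_jb_je^{ijy/N}\Big|^2dy\geq\frac1N\int_{2\pi N}^\infty V_1\cdot\sum_j|b_j|^2.$$
For small $t$ we thus have (ii) with $m_l=\frac12\int_{\{x_1>2\pi N\}}V$. The set $\{x_1>|x|/2\}$ is open, non-empty and dilation invariant. So polar coordinates give $m_l\geq c\int_{\{|x|>4\pi N\}}V$. By Lemma \ref{alignment}, $\int V\log^+|x|\,dx<\infty$. This proves the integral condition.

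Now assume the integral condition. Enumerate $\Gamma$ so that $|\gamma_n|$ is non-decreasing. By comparison of volumes, $n\leq C(1+|x|)^Q$ for $x\in D_{\gamma_n}$. Hence $\sum_na_{\gamma_n}^2\log(n+1)<\infty$, and so $f\in\ell_{2,\log}(L_2)$. Next, the number $\beta>0$ given by $\beta^2=\int_{D_{\gamma_n}}V\log(e+n|f|)+n^{-2}$ satisfies the inequality in the definition of $\alpha_{\gamma_n}$. Therefore
$$\sum_n\alpha_{\gamma_n}^2\leq\int_GV\log(e+|f|)+\sum_na_{\gamma_n}^2\log n+2.$$
The integral on the right is finite, because monotonicity gives $V(x)\leq C|x|^{-Q}$. Thus $f\in\ell_2(L_2\log L)\cap\ell_{2,\log}(L_2)$. Every function in this class is $2$-admissible by Theorem \ref{main}.\eqref{mc}.
\end{proof}

\begin{remark}\label{no-product}
Let $p>2$ and $Q/p<\beta<\alpha<Q/2$. Put $f=|x|^{-\alpha}\chi_U$ and $T=(1-\Delta)^{-\beta/2}$. Both $M_fe^\Delta$ and $M_UT$ lie in $\Lc_p$, by \eqref{hs} and \eqref{cwikel}. But $M_fT$ is unbounded. Indeed, for $0\neq u\in C_c^\infty(G)$ and $u_t=t^{Q/2}u\circ\delta_t$, the norm $\|fu_t\|$ grows like $t^\alpha$ as $t\to\infty$, while $\|T^{-1}u_t\|$ grows like $t^\beta$. So membership in $\Lc_p$ cannot be described by separate conditions on the two factors, and the range of $p$ in Theorem \ref{schatten} is the largest possible.
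\end{remark}

\end{document}
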